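\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\git}{/\!\!/}
\newcommand{\hk}{/\!\!/\!\!/}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}

\title[Equivariant volumes and complex orbits]{Equivariant volumes of
hyper-K\"ahler quotients by integration along complex orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martens' formula, which expresses the equivariant
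volume of a hyper-K\"ahler quotient of a vector space as an iterated residue.
The proof uses no equivariant cohomology, compactification or
desingularization. It rests on the observation that the Riemannian measure on
the zero set of the complex moment map splits exactly into the measure on the
quotient and the measure on the complex orbits, so that the singular zero level
can be reached by dominated convergence. Along the way we show that the contour
integral of Moore, Nekrasov and Shatashvili converges absolutely.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of a residue formula for the equivariant
volumes of linear hyper-K\"ahler quotients. Let a compact connected Lie group
$G$ act linearly and tri-Hamiltonianly on a hyper-K\"ahler vector space $V$.
Let $T$ be a commuting torus of linear maps preserving one of the K\"ahler
structures. The quotient $V\hk G$ at level $(0,0,0)$ is a cone, usually
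singular, and its equivariant volume is the improper integral
\[
\int_{V\hk G}e^{\omega+\mu_T}
=\int_M e^{\langle\mu_T,t\rangle}\,\frac{\omega^m}{m!},\qquad m=\dim_\C M,
\]
over the manifold $M$ of free orbits. Martens \cite[Theorem 4.3]{Mar} found that
\begin{equation}\label{main}
\int_{V\hk G}e^{\omega+\mu_T}
=\frac{(-1)^{n_+}}{|W_G|\vol(T_G)}\,
\Res_+^{X_1,\dots,X_n}\frac{\varpi^2\,e(\mu_\C)}{\prod_j\rho_j}.
\end{equation}
Here $\varpi$ is the product of the $n_+$ positive roots, the $\rho_j$ are the
weights of $V$, and $e(\mu_\C)$ is the product of the weights of the complex
moment map. The residue and the sign are discussed in section~\ref{linear}. For
the ADHM spaces, \eqref{main} gives the instanton counting formulas of Nekrasov
and Shadchin \cite{NS}.

Martens compactifies by a symplectic cut, proves an equivariant version of the
Jeffrey--Kirwan theorem \cite{JK}, and applies it after desingularizing. He
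then sends the cut to infinity and reorders the residues that survive.
Szil\'agyi \cite{Szi} proved a general non-compact Jeffrey--Kirwan theorem,
again using cuts, at regular values and for integrals defined by localization
as in \cite{HP}. Earlier, Moore, Nekrasov and Shatashvili \cite[(3.7)]{MNS} had
obtained a contour integral for the volume by physical arguments.

Our route goes through this contour integral. Following Witten \cite{Wit}, we
integrate over $Z=\mu_\C^{-1}(0)$ against a narrow Gaussian in the real moment
map. Fourier transformation turns this into the integral of a rational function
times a wide Gaussian. The difficulty is to show that no mass is lost in the
singularities as the first Gaussian shrinks. The key point is that the
projection of $Z$ to the quotient along the $G_\C$-orbits has Jacobian exactly
$1$, and that the Gaussian has mass exactly $\vol(G)$ on each closed free orbit,
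whatever its width. Dominated convergence does the rest.

As in \cite[\S4]{Mar}, we assume that $T$ contains the circle of scalars and
that $\mu_\C$ is $T$-equivariant. We also make explicit an assumption that is
tacit there:
\begin{equation}\tag{F}\label{F}
\text{$G$ acts freely on a dense subset of the level set $(0,0,0)$.}
\end{equation}
This is what makes the integral over $M$ the volume of the whole quotient, and
the constant in the Jeffrey--Kirwan formula used in \cite{Mar} is the one for a
generically free action. Without \eqref{F} the formula is false in general
(section~\ref{basic}). We make no claim about degenerate actions, such as that
of $U(1)$ on $\mathbb H$, for which it happens to survive. We do not need to
assume that $Z$ is a complete intersection, that any fixed points are isolated,
or that the coordinates $X_i$ are generic.

\subsection{Organization}
Section~\ref{DH} computes Gaussian integrals over $Z$, and section~\ref{quot}
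relates them to the quotient. In section~\ref{linear} we take residues and
complete the proof. Section~\ref{examples} contains examples and a comparison
with earlier work. Martens remarks that \eqref{main} has an analogue for
symplectic reductions. We prove this in appendix~\ref{symp}, which is not used
elsewhere.

\subsection{Notation}
We regard $V$ as a Hermitian vector space for the complex structure $I$
preserved by $T$. An element $Y\in\ft\oplus\g$ acts as $2\pi i$ times a
Hermitian operator, which we also call $Y$. Weights and roots are normalized as
eigenvalues of such operators. All moment maps vanish at the origin.
\[
\begin{array}{cl}
d,\ k,\ n & \dim_\C V,\ \dim G,\ \text{and the dimension of a maximal torus }T_G\\[2pt]
\omega,\ \omega_J & \text{K\"ahler forms of the complex structures $I$ and $J$}\\[2pt]
\mu=(\mu_T,\mu_G) & \text{moment map for $\omega$, with }
   \langle\mu(w),Y\rangle=-\pi(Yw,w)\\[2pt]
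\mu_\C & \text{moment map of $G_\C$ for the form }\omega_J+i\omega_{IJ}\\[2pt]
Z,\ N & \mu_\C^{-1}(0)\ \text{ and }\ Z\cap\mu_G^{-1}(0)\\[2pt]
N^o,\ M & \text{the points of $N$ with trivial stabilizer, and }N^o/G\\[2pt]
C & \{t\in\ft_\C:\operatorname{Re}t\text{ is positive definite on }V\}\\[2pt]
dv & \text{Riemannian measure on the manifold at hand}
\end{array}
\]
On a K\"ahler manifold $dv$ is the Liouville measure. We fix an invariant inner
product on $\g$. By equivariance we can choose the components $s_1,\dots,s_k$
of $\mu_\C$ so that $s_l(e^Yw)=e^{\nu_l(Y)}s_l(w)$ for $Y\in\ft\oplus\ft_G$.
With $\rho_1,\dots,\rho_d$ the weights of $T\times T_G$ on $V$, we put
\[
e(\mu_\C)=\prod_l\nu_l,\qquad \Phi=\frac{e(\mu_\C)}{\prod_j\rho_j}.
\]

\section{The Duistermaat--Heckman formula for complete intersections}\label{DH}

The following is a special case of Rossmann's integral formula for equivariant
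multiplicities \cite{Ros}. We deduce it directly from the Poincar\'e--Lelong
formula (see \cite{Chi}): if $s$ is a holomorphic function, not identically
zero, on an irreducible analytic set $A$, then $\log|s|$ is locally integrable
on $A$ and
$\frac i\pi\partial\bar\partial(\log|s|\,[A])=[\operatorname{div}s]$.

\begin{proposition}\label{gauss}
Suppose that $ds_1,\dots,ds_k$ are independent on a dense subset of $Z$. If
$Y\in(\ft\oplus\ft_G)_\C$ has positive definite real part, then
\[
\int_Z e^{\langle\mu,Y\rangle}\,dv=\Phi(Y).
\]
\end{proposition}

\begin{proof}
Both sides are holomorphic in $Y$, so we may take $Y$ real. The Gaussian
$\phi=e^{\langle\mu,Y\rangle}$ has integral $1/\prod_j\rho_j(Y)$ over $V$. Now
impose the equations $s_l=0$ one at a time. Each irreducible component $A$ met
on the way is a cone preserved by the flow $e^{rY}$. The next equation $s_l$
does not vanish identically on $A$, because $Z$ has codimension $k$ at the
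origin. The last cycle obtained is $Z$ with multiplicity one. So it suffices to
show that
\[
\int_{\operatorname{div}(s_l|_A)}\phi\,dv=\nu_l(Y)\int_A\phi\,dv .
\]
The gradient $\nabla\phi=-2\pi\phi\,Yw$ is tangent to $A$. Hence
$(\Delta_A\phi)\,dv=-2\pi\frac{d}{dr}\big|_{0}(e^{rY})^*(\phi\,dv)$ on the
smooth part of $A$, and Poincar\'e--Lelong gives
\begin{align*}
\int_{\operatorname{div}(s_l|_A)}\phi\,dv
&=\frac1{2\pi}\int_A\log|s_l|\;\Delta_A\phi\,dv\\
&=-\frac{d}{dr}\Big|_{0}\int_A\log|s_l\circ e^{-rY}|\;\phi\,dv
=\nu_l(Y)\int_A\phi\,dv .
\end{align*}
By homogeneity, the integral of $1+\bigl|\log|s_l|\bigr|$ over
$A\cap\{|w|\le R\}$ grows at most polynomially in $R$. This justifies using a
Gaussian as test function and differentiating under the integral sign.
\end{proof}

\section{Equivariant volumes of hyper-K\"ahler quotients}\label{quot}

\subsection{The zero set of the complex moment map}
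We use the following standard results.
\begin{enumerate}
\item[(a)] $M$ is a hyper-K\"ahler manifold of real dimension $2d-4k$. The
projection $N^o\to M$ is a Riemannian submersion, and the K\"ahler forms descend
along it \cite{HKLR}.
\item[(b)] A $G_\C$-orbit in $V$ is closed if and only if it meets
$\mu_G^{-1}(0)$. The intersection is then one $G$-orbit and consists of the
points of least norm. The stabilizer of such a point in $G_\C$ is the
complexification of its stabilizer in $G$ \cite{KN,Sch}.
\item[(c)] For each $w\in V$ there are $g\in G_\C$ and a one-parameter subgroup
$\lambda$ of $(T_G)_\C$ such that $\lim_{a\to0}\lambda(a)g^{-1}w$ exists and has
a closed orbit \cite{Bir}.
\item[(d)] Semialgebraic surjections have semialgebraic sections, and
semialgebraic maps are smooth on the strata of a finite semialgebraic
stratification. A non-empty semialgebraic set $A$ satisfies
$\dim(\bar A\setminus A)<\dim A$, and has finite $(\dim A)$-dimensional volume
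if it is bounded \cite{BCR,YC}.
\end{enumerate}

Put $Z^o=G_\C N^o$. Since $G_\C$ acts freely on $Z^o$, the map $\mu_\C$ is a
submersion there. The map $G_\C\times_GN^o\to Z$ is injective by (b), and it is
a local diffeomorphism because $T_zZ=T_zN^o\oplus I\,T_z(Gz)$. Thus $Z^o$ is
open in $Z$, and we have a principal $G_\C$-bundle
\[
\pr:Z^o\to M
\]
whose fibres are closed in $V$.

The group $G_\C$ preserves $\omega_J$, with moment map the real part of
$\mu_\C$, and this vanishes on $Z$. Therefore
\begin{equation}\label{basicform}
(g\cdot y)^*\omega_J=y^*\omega_J
\end{equation}
for any smooth maps $g$ and $y$ from a manifold into $G_\C$ and $Z$
respectively. In particular $\omega_J|_{Z^o}=\pr^*\omega_J$.

\begin{lemma}\label{small}
The set $Z^o$ is dense and of full measure in $Z$. Moreover
$\int_Me^{-c|z|^2}dv<\infty$ for all $c>0$.
\end{lemma}

\begin{proof}
Real invariant polynomials embed $N/G$ as a semialgebraic set, so by (d) there
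is a semialgebraic set $\Sigma\subset N$ of orbit representatives. The part of
$\Sigma\cap N^o$ in the unit ball has finite volume, and it maps onto
$\{|z|\le1\}\subset M$ without increasing lengths. As $M$ is a cone, the second
claim follows.

Every component of $Z$ has real codimension at most $2k$ in $V$. For the first
claim it is thus enough to show that $Z\setminus Z^o$ contains no semialgebraic
manifold $U$ of codimension at most $2k$. Suppose that it does. Since
$Z\setminus Z^o$ is closed and invariant, (b) and (c) let us write each
$w\in U$ as
\[
w=g(g'z+u),\qquad g,g'\in G_\C,\quad z\in\Sigma\setminus N^o,\quad
g'z\in V_0,\quad u\in V_+ .
\]
Here $V_0$ and $V_+$ are the zero and positive weight spaces of some $\lambda$,
and only finitely many such pairs occur. By (d), after passing to an open subset
of $U$, the pair is fixed and $g,g',z,u$ depend smoothly on $w$. Invariance
under $\lambda$ gives $\omega_J(V_+,V_0\oplus V_+)=0$, so by \eqref{basicform}
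\[
\omega_J|_U=(g'z+u)^*\omega_J=(g'z)^*\omega_J=z^*\omega_J .
\]
This form has rank at most $\dim(\Sigma\setminus N^o)$, which is less than
$\dim M=2d-4k$ by \eqref{F} and (d). But a symplectic form on $\R^{2d}$ has rank
at least $2d-4k$ on any subspace of codimension at most $2k$, a contradiction.
\end{proof}

\subsection{Integration along complex orbits}
The next two lemmas are the core of the proof.

\begin{lemma}\label{split}
For every integrable function $h$ on $Z$,
\[
\int_Zh\,dv=\int_M\Bigl(\int_{\pr^{-1}(x)}h\,dv\Bigr)dv(x).
\]
\end{lemma}

\begin{proof}
Let $w\in Z^o$ and let $E$ be the tangent space to $G_\C w$ at $w$. Then
$T_wZ=\ker d\mu_\C=(JE)^\perp$, so the orthogonal complement of $E$ in $T_wZ$ is
$(E\oplus JE)^\perp$. This space is $J$-invariant, and hence its Euclidean
volume form is the Liouville form of $\omega_J$. The same is true of
$T_{\pr(w)}M$. Since $\omega_J|_{Z^o}=\pr^*\omega_J$, the Jacobian of $\pr$ is
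identically $1$. Now apply the coarea formula and lemma~\ref{small}.
\end{proof}

For $\xi\in\g^*$ and $\eps>0$ put
\begin{equation}\label{delta}
\delta_\eps(\xi)=\eps^{-k}e^{-\pi|\xi|^2/\eps^2}
=\int_\g e^{2\pi i\langle\xi,X\rangle-\pi\eps^2|X|^2}\,dX .
\end{equation}

\begin{lemma}\label{orbit}
Let $z\in N^o$ and $O=G_\C z$. Then $\int_O\delta_\eps(\mu_G)\,dv=\vol(G)$ for
every $\eps>0$. If $h$ is a bounded, continuous, $G$-invariant function on $O$,
then
\begin{equation}\label{conc}
\lim_{\eps\to0}\int_Oh\,\delta_\eps(\mu_G)\,dv=\vol(G)\,h(z).
\end{equation}
\end{lemma}

\begin{proof}
The gradient of $\langle\mu_G,X\rangle$ is $I$ times the vector field generated
by $X$. So $\mu_G|_O$ is a submersion, and along its zero fibre $Gz$ it has the
same Jacobian as the orbit map $G\to Gz$. This proves \eqref{conc} when $h$ has
compact support.

Let $L(w)$ be the orthogonal projection of $w/2$ to $T_wO$. Its flow $\varphi_r$
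is complete, because $O$ is closed and $|L|\le|w|/2$. On $V$, the Lie derivative
along $w/2$ fixes both $\omega$ and $\mu_G$. As $T_wO$ is a complex subspace
containing the gradients of the components of $\mu_G$, on $O$ we have
$\iota_L\omega=\iota_{w/2}\omega$ and $d\mu_G(L)=d\mu_G(w/2)$. Hence
$\varphi_r^*\omega=e^r\omega$ and $\varphi_r^*\mu_G=e^r\mu_G$. Since
$dv=\omega^k/k!$ on $O$, a change of variables gives
\begin{equation}\label{flow}
\int_Oh\,\delta_\eps(\mu_G)\,dv
=\int_O(h\circ\varphi_{\log\eps})\,\delta_1(\mu_G)\,dv .
\end{equation}
As $r$ decreases to $-\infty$, the norm of $\varphi_r(w)$ does not increase and
its moment tends to $0$. So $\varphi_r(w)$ approaches $Gz$, and
$h\circ\varphi_r\to h(z)$ pointwise.

First let $h$ be a continuous, compactly supported, non-increasing function of
$|w|$ with $h(z)=1$. The left side of \eqref{flow} tends to $\vol(G)$, and the
right side tends to $\int_O\delta_1(\mu_G)\,dv$ by monotone convergence. Taking
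$h=1$ in \eqref{flow} now gives the first claim, and dominated convergence in
\eqref{flow} gives the second.
\end{proof}

\begin{proposition}\label{limit}
For $t\in C$ the equivariant volume converges absolutely, and
\[
\lim_{\eps\to0}\int_Z\delta_\eps(\mu_G)\,e^{\langle\mu_T,t\rangle}\,dv
=\vol(G)\int_{V\hk G}e^{\omega+\mu_T}.
\]
\end{proposition}

\begin{proof}
Apply lemma~\ref{split}. By (b), on the orbit through $z\in N^o$ we have
$|e^{\langle\mu_T(w),t\rangle}|\le e^{-c|w|^2}\le e^{-c|z|^2}$, with $c>0$
depending only on $t$. By lemma~\ref{orbit}, the inner integral is bounded by
$\vol(G)e^{-c|z|^2}$ and tends to $\vol(G)e^{\langle\mu_T(z),t\rangle}$. The
bound is integrable over $M$ by lemma~\ref{small}.
\end{proof}

\section{Equivariant volumes as iterated residues}\label{linear}

\subsection{The contour integral}
Let $X_1,\dots,X_n$ be any linear coordinates on $\ft_G$. The measure
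$dX/\vol(T_G)$ on $\ft_G$ does not depend on how $dX$ is normalized. So we may
take $dX=dX_1\cdots dX_n$ and compute $\vol(T_G)$ accordingly.

\begin{proposition}\label{contour}
For $t\in C$ we have the absolutely convergent integral
\[
\int_{V\hk G}e^{\omega+\mu_T}
=\frac{(-1)^{n_+}}{|W_G|\vol(T_G)}
\int_{(i\R)^n}\varpi(X)^2\,\Phi(t+X)\,\frac{dX}{(2\pi i)^n}.
\]
\end{proposition}

\begin{proof}
Insert \eqref{delta} in the integral of proposition~\ref{limit}, and integrate
over $Z$ first. The result is an invariant function of $X\in\g$. On $\ft_G$ it
is given by proposition~\ref{gauss}, which applies by lemma~\ref{small}. Weyl's
integration formula then yields
\begin{multline}\label{weyl}
\frac1{\vol(G)}\int_Z\delta_\eps(\mu_G)\,e^{\langle\mu_T,t\rangle}\,dv\\
=\frac1{|W_G|\vol(T_G)}\int_{\ft_G}e^{-\pi\eps^2|X|^2}\,
\varpi(2\pi X)^2\,\Phi(t+2\pi iX)\,dX .
\end{multline}
Let $\mathbf1\in\ft$ be the identity operator. The $T_G$-weights of the
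symplectic representation $V$ are symmetric under negation, and so are those of
$\g_\C$. Hence the factors of $\Phi(\mathbf1+2\pi iX)$ are positive or come in
conjugate pairs, and for $t=\mathbf1$ the last integrand is non-negative. The
left side of \eqref{weyl} has a finite limit as $\eps\to0$, so
$\varpi(X)^2\Phi(\mathbf1+2\pi iX)$ is integrable by monotone convergence.

For any $t\in C$, comparing factor by factor gives
$|\Phi(t+2\pi iX)|\le c_t\,\Phi(\mathbf1+2\pi iX)$. So we may let $\eps\to0$ in
\eqref{weyl}. Finally, take $2\pi iX$ as the new variable.
\end{proof}

\subsection{Residues}
The residue of \cite{Mar} requires a preferred sign for each factor of the
denominator. Call a real linear form $\ell(t,X)$ \emph{polarized} if
$\ell(t,0)>0$ for all real $t\in C$. The weights $\rho_j$ are polarized. A
\emph{polarized fraction} is a polynomial divided by a product of polarized
forms.

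\begin{definition}
For a polarized fraction $f=P/\prod_j\ell_j$, let $\res_+^{X_n}f$ be the sum of
the residues of $f\,dX_n$ at the distinct zeros of those $\ell_j$ in which $X_n$
has a positive coefficient, the other variables being generic. Put
\[
\Res_+^{X_1,\dots,X_n}f=\res_+^{X_1}\cdots\res_+^{X_n}f .
\]
\end{definition}

The first part of the next lemma shows that this iteration makes sense.

\begin{lemma}\label{cauchy}
If $f$ is a polarized fraction, then so is $\res_+^{X_n}f$. If $t\in C$ and
$f(t,\cdot)$ is integrable over $(i\R)^n$, then
\[
\int_{(i\R)^n}f\,\frac{dX}{(2\pi i)^n}=\Res_+^{X_1,\dots,X_n}f .
\]
\end{lemma}

\begin{proof}
Let $b_j$ be the coefficient of $X_n$ in $\ell_j$, and write
$\prod_j\ell_j=q_+q_0q_-$ according to the sign of $b_j$. Up to sign, the
resultant of $q_+$ and $q_-$ in $X_n$ is
\[
R=\prod_{b_i>0>b_j}(b_i\ell_j-b_j\ell_i),
\]
a product of polarized forms free of $X_n$. Writing $R=a_+q_++a_-q_-$ with
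polynomials $a_\pm$, we see that $Rq_0\res_+^{X_n}f$ is the sum of all finite
residues of $Pa_-/q_+$. That sum is a polynomial, since $q_+$ has constant
leading coefficient. This proves the first claim. The computation remains valid
at any values of the other variables where $Rq_0\ne0$.

Now let $t\in C$ and $X_1,\dots,X_{n-1}\in i\R$, so that $Rq_0\neq0$. The zero
of $\ell_j$ has real part $-\operatorname{Re}\ell_j(t,0)/b_j$, and so lies in
the left half-plane exactly when $b_j>0$. For almost all $X_1,\dots,X_{n-1}$ the
rational function $f$ is integrable in $X_n$, hence $O(X_n^{-2})$. Closing the
contour on the left gives $\frac1{2\pi i}\int_{i\R}f\,dX_n=\res_+^{X_n}f$. By
Fubini's theorem this is integrable in the remaining variables, and we conclude
by induction.
\end{proof}

Proposition~\ref{contour} and lemma~\ref{cauchy} together give the result.

\begin{theorem}\label{thm}
Let a compact connected Lie group $G$ act linearly and tri-Hamiltonianly on a
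hyper-K\"ahler vector space $V$, and assume \eqref{F}. Let $T$ be a commuting
torus, unitary for one of the K\"ahler structures, which contains the scalars
and for which $\mu_\C$ is equivariant. Then for all $t\in C$ and all linear
coordinates $X_1,\dots,X_n$ on $\ft_G$,
\[
\int_{V\hk_{(0,0,0)}G}e^{\omega+\mu_T}
=\frac{(-1)^{n_+}}{|W_G|\vol(T_G)}\,
\Res_+^{X_1,\dots,X_n}\frac{\varpi^2\,e(\mu_\C)}{\prod_j\rho_j}.
\]
\end{theorem}

By analytic continuation the identity extends to the interior of the convex set
of all $t$ for which the left side converges absolutely.

Two conventions deserve comment. First, the constant printed in
\cite[Theorem 4.3]{Mar} has a further factor $(-1)^n$, which amounts to taking
each residue clockwise. With ordinary residues it must be omitted, as it is in
the examples computed there.

Second, $b_i\ell_j-b_j\ell_i$ is a positive multiple of the restriction of
$\ell_j$ to $\ell_i=0$. So the factors that survive a step carry the signs they
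inherit by substitution, as in \cite{Mar}. The remaining factors cancel in the
sum, and each sum has to be formed before the next residue is taken. For
instance, the two residues of $1/(t+X_2)(t+X_1+X_2)$ in $X_2$ are $1/X_1$ and
$1/(-X_1)$. If they were treated separately, only the first would be counted at
the next step.

\section{Examples and instanton counting}\label{examples}

\subsection{Basic examples}\label{basic}
Let $G=U(1)$ and $T=U(1)^2$ act on $\C^4$ with weights $\tau_1\pm X$ and
$\tau_2\pm X$, so that $e(\mu_\C)=\tau_1+\tau_2$. The quotient is $\C^2/\pm1$,
and the theorem gives the expected value
\[
\res_+^X\frac{\tau_1+\tau_2}{(\tau_1^2-X^2)(\tau_2^2-X^2)}
=\frac1{2\tau_1\tau_2}.
\]

If the stabilizers on a dense subset of $N$ are finite groups $\Gamma$, let
$N^o$ be the set where their order is finite and locally constant. The proof
goes through with $\vol(G)/|\Gamma|$ in lemma~\ref{orbit}, so the residue
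computes the volume weighted by $1/|\Gamma|$.

One cannot replace \eqref{F} by the condition that $Z$ be a complete
intersection. Let $G=SU(2)$ act on $V=\C^2\otimes\C^3$. Then $Z$ consists of the
pairs of vectors in $\C^3$ that span an isotropic subspace, and it has
codimension $3$. Such vectors are proportional, so all invariants of positive
degree vanish on $Z$ and the quotient is a point. Yet at $t=\mathbf1$ the right
side of \eqref{main} is
\[
-\frac12\res_+^X\frac{4X^2\cdot2(4-4X^2)}{(1-X^2)^3}=4 .
\]

\subsection{ADHM spaces}
For framed $SU(r)$ instantons of charge $c$, with $r\ge2$, the group is
$G=U(c)$. Condition \eqref{F} is the familiar density of genuine instantons in
the Uhlenbeck space. Write $\sigma_{ab}=\sigma_a-\sigma_b$ and
$\epsilon=\epsilon_1+\epsilon_2$. For the torus action of \cite[\S5.2]{Mar}, the
equivariant volume is
\[
\frac1{c!}\Res_+^{\sigma_1,\dots,\sigma_c}\ \prod_{a\ne b}\sigma_{ab}
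\prod_{a,b}\frac{\epsilon+\sigma_{ab}}
{(\epsilon_1+\sigma_{ab})(\epsilon_2+\sigma_{ab})}
\prod_{a=1}^c\prod_{l=1}^r
\frac1{(\sigma_a-\tau_l)(\epsilon-\sigma_a+\tau_l)} .
\]
When $\epsilon_1,\epsilon_2>0$ and $-\epsilon<\tau_l<0$, this residue is an
absolutely convergent integral over $(i\R)^c$.

\subsection{Comparison}
The closest earlier work to our argument is \cite{MNS}. It contains the integral
of proposition~\ref{contour}, and its normal form for the measure
\cite[\S2.4]{MNS} already exploits the fact that the holomorphic symplectic form
determines the volume. Lemma~\ref{split} is a relative of that normal form.
Combining it with lemma~\ref{orbit} is what lets us treat the singular level.

The use of a Gaussian in the moment map, followed by Fourier transformation and
Weyl's formula, goes back to \cite{Wit,JK}. For singular quotients of compact
manifolds see \cite[\S9]{JKKW}. The rank argument in lemma~\ref{small} is a
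variant of the proof that null cones are isotropic in \cite[Proposition 5]{TZ},
and related criteria for the density of closed orbits in $Z$ appear in
\cite[\S2]{HSS}. The field $L$ is the standard Liouville field of the Stein
manifold $O$. The passage from the $\ell_j$ to the factors of $R$ is
Fourier--Motzkin elimination. For a detailed evaluation of the iterated residues
in Nekrasov's partition function, see \cite{FM}.

\appendix
\section{Symplectic reductions}\label{symp}

For symplectic reductions lemma~\ref{split} is not available, and the contour
integral need not converge absolutely. We replace the former by a scaling
estimate, and we keep a cutoff in the latter.

\begin{theorem}
Let $G$ and $T$ have commuting unitary actions on a Hermitian vector space $V$,
with $T$ containing the scalars. Suppose that the set $N^o$ of points of
$N=\mu_G^{-1}(0)$ with trivial stabilizer is dense in $N$. Then for $t\in C$,
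\[
\int_{V\git G}e^{\omega+\mu_T}
=\frac{(-1)^{n_+}}{|W_G|\vol(T_G)}\,\Res_+^{X_1,\dots,X_n}f,
\qquad f=\frac{\varpi^2}{\prod_j\rho_j}.
\]
\end{theorem}

\begin{proof}
We may assume $G\neq1$.

\emph{Step 1: proposition~\ref{limit} holds with $V$ in place of $Z$ and
$\delta_\eps=\eps^{-k}\delta(\cdot/\eps)$, for any $\delta\in C_c(\g^*)$ of
integral $1$.} Let $D$ be the distance to $N\setminus N^o$, and put
\[
m_\eps(A)=\eps^{-k}\int_{A\cap\{|\mu_G|<\eps\}}D^{-1}dv,
\quad\text{so that}\quad m_\eps(aA)=a^{2d-2k-1}m_{\eps/a^2}(A).
\]
The exponent is positive, since $N^o/G$ is a cone of positive dimension $2d-2k$.
We claim that $\sup_\eps m_\eps(A)<\infty$ for bounded $A$. We prove this for all
non-trivial compact groups, by induction on the dimension and the number of
components.

After splitting off a trivial summand we have $V^G=0$. By summing over dyadic
shells, it suffices to prove the bound near each point $z\ne0$. This is clear
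unless $z\in N\setminus N^o$, in which case $z$ has a stabilizer $H\ne1,G$. By
the local normal form \cite[Proposition 2.5]{SL}, a neighbourhood of $Gz$ is
modelled on $G\times_H(\mathfrak h^\perp\times S)$, with moment map
$[g,\eta,w]\mapsto g\cdot(\eta+\mu_H(w))$. Here $S$ is a unitary representation
of $H$, and it inherits the density hypothesis. Near $z$, the inequality
$|\mu_G|<\eps$ forces $|\eta|<\eps$ and $|\mu_H(w)|<\eps$. Also $D$ is at least a
constant times the corresponding distance function of $w\in S$. So the bound for
$S$ gives the bound near $z$, and the claim follows.

Thus $|\delta_\eps(\mu_G)|\,dv$ gives the set $\{|w|\le R,\ D\le\kappa\}$ mass
$O(\kappa R^{2d-2k-1})$, uniformly in $\eps$. Since $D\le|w|$ and
$e^{\langle\mu_T,t\rangle}$ decays like a Gaussian, we may cut the integrand off
to a compact subset of $\{D>0\}$ with uniformly small error. There $0$ is a
regular value of $\mu_G$, and the coarea formula gives the limit.

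\emph{Step 2: passage to the torus.} Fix $t$ and consider the tempered
distribution
\[
U(\xi)=\int_{(i\R)^n}e^{\langle\xi,X\rangle}f\,\frac{dX}{(2\pi i)^n}
\]
on $\ft_G^*$. By partial fractions, $1/\prod_j\rho_j$ is a linear combination of
products of negative powers of factors whose linear parts in $X$ are independent
(compare \cite{BV}). The transform of such a product is a convolution of
measures $c\,x^le^{-ax}dx$ on independent rays. Hence $U$ is an exponential
polynomial on each chamber of a finite arrangement of linear hyperplanes. We add
the Weyl walls to this arrangement. Let $\mathfrak c$ be the chamber containing
the points $\xi_1\gg\dots\gg\xi_n>0$, and let $u$ be the limit of $U$ at $0$
within $\mathfrak c$.

Take $\psi\in C_c^\infty(\mathfrak c)$ of integral $1$, and let $\tilde\psi$ be
the Weyl average of $\psi(-\xi)$. Identify $\g$ with $\g^*$. Harish-Chandra's
formula \cite{HC} says that the Fourier transform of an invariant test function
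$\delta$ satisfies
$\varpi\,(\mathcal F_\g\delta)|_{\ft_G}
=c\,\mathcal F_{\ft_G}(\varpi\,\delta|_{\ft_G})$, with a fixed $c\neq0$. The
function $\varpi^{-1}\varpi(\partial)\tilde\psi$ is Weyl invariant and supported
off the walls. So a suitable multiple of it extends to an invariant
$\delta\in C_c^\infty(\g^*)$ with
$(\mathcal F_\g\delta)|_{\ft_G}=\mathcal F_{\ft_G}\tilde\psi$, and in particular
$\int\delta=1$. Repeating the computation \eqref{weyl} with this $\delta$, and
using step~1 and the Weyl invariance of $f$, we get
\[
\int_{V\git G}e^{\omega+\mu_T}
=\frac{(-1)^{n_+}}{|W_G|\vol(T_G)}\lim_{\eps\to0}\int U(\eps\xi)\psi(\xi)\,d\xi
=\frac{(-1)^{n_+}\,u}{|W_G|\vol(T_G)} .
\]

\emph{Step 3: $u$ is the residue.} Take $\chi\in C_c^\infty(1,2)$ of integral
$1$ and put $\hat\chi(x)=\int\chi(\xi)e^{\xi x}d\xi$. Testing $U$ against
$\prod_l\eps_l^{-1}\chi(\xi_l/\eps_l)$ gives
\[
u=\lim_{\eps_1\to0}\cdots\lim_{\eps_n\to0}
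\int_{(i\R)^n}f\,\prod_l\hat\chi(\eps_lX_l)\,\frac{dX}{(2\pi i)^n}.
\]
The function $\hat\chi$ is entire and decreases rapidly in the closed left
half-plane. So the $X_n$-contour may be replaced by a rectangle in that
half-plane which encloses the poles lying there. We can choose the rectangle of
size $O(1+\sum_{l<n}|X_l|)$, with its distance from all poles bounded below. The
$X_n$-integral is then polynomially bounded in the other variables, uniformly in
$\eps_n$, and it tends to $\res_+^{X_n}f$. The remaining cutoffs decrease
rapidly, so dominated convergence applies. By lemma~\ref{cauchy} we may repeat
the argument, and we obtain $u=\Res_+^{X_1,\dots,X_n}f$.
\end{proof}

\end{document}
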